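\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\coker}{\operatorname{coker}}

\title[Smooth minimal hypersurfaces in dimension $8$]{A short proof of the generic existence of smooth minimal hypersurfaces in dimension $8$}
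\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a closed $8$-manifold with a generic metric contains a smooth closed embedded minimal hypersurface. The main observation is that minimal hypersurfaces with conical singularities form a separable space when convergence is required to be uniform over all scales. Near each point of this space, one Fredholm estimate shows that the metrics which occur are nowhere dense. The proof uses no surgery, singular capacity, cone decomposition or three-circle inequality.
\end{abstract}
\maketitle

\section{Introduction}

The regularity theory of minimal hypersurfaces meets its first exceptions in dimension $8$. By the work of J. Simons \cite{Simons} and H. Federer \cite{Fed}, area-minimizing hypersurfaces are smooth in lower dimensions, whereas Bombieri--De Giorgi--Giusti \cite{BDG} showed that the cone over $\SSp^3\times\SSp^3$ minimizes area in $\RR^8$. The min-max theory of F. Almgren and J. Pitts \cite{Pitts}, completed by Schoen--Simon \cite{SS}, runs into the same obstacle. It provides a minimal hypersurface in every closed Riemannian $8$-manifold, but allows that hypersurface to have isolated singular points. This leaves the following question.

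\medskip
\noindent\textbf{Q}: \textit{Does a closed $8$-manifold with a generic metric contain a minimal hypersurface without singular points?}
\medskip

Using the foliations of Hardt--Simon \cite{HS}, N. Smale \cite{NSmale} answered it when there is nontrivial homology in degree $7$, and Chodosh--Liokumovich--Spolaor \cite{CLS} answered it for positive Ricci curvature. The general case is due to Y. Li and Z. Wang \cite{LW20}. Their proof combines the optimal sweepouts and surgery of \cite{CLS}, the analysis of Jacobi fields in \cite{Wang}, and an induction on an invariant called singular capacity.

Two later theorems also imply the answer. Li--Wang \cite{LW25} proved that, generically in dimension $8$, all locally stable minimal hypersurfaces are smooth. Carlotto--Li--Wang \cite{CLW24} proved that in any dimension a generic metric admits no singular minimal hypersurface all of whose singularities are conical. Both proofs are long. They need growth estimates for differences of nearby hypersurfaces, a quantitative uniqueness theorem for tangent cones, and a countable covering of the space of hypersurfaces built on N. Edelen's cone decomposition \cite{Edelen}.

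The purpose of this paper is to prove the theorem of \cite{LW20} without these tools. No assumption on the homology is needed.

\begin{Thm}[Main Theorem]\label{thm:main}
Let $M$ be a closed $8$-manifold and let $k\geq4$ or $k=\infty$. There is an open dense set of $C^k$ metrics $g$ on $M$ for which $(M,g)$ contains a nondegenerate closed embedded smooth minimal hypersurface.
\end{Thm}

We deduce it from the next statement, which we prove in full. Conical hypersurfaces are defined in Subsection \ref{ss:conv}.

\begin{Thm}\label{thm:meager}
Let $M$ be a closed manifold of dimension $n+1\geq4$. The smooth metrics which admit a conical minimal hypersurface with at least one singular point form a meager set in the $C^\infty$ topology.
\end{Thm}

Theorem \ref{thm:meager} is due to Carlotto--Li--Wang \cite[Corollary 1.2]{CLW24}, and theirs is the closest earlier work. The plan of playing a negative Fredholm index against a Sard-type argument, in the tradition of S. Smale \cite{SSmale} and B. White \cite{White}, is taken from them. Our Proposition \ref{prop:index} is a weak form of their index formula \cite[Theorem 3.2]{CLW24} and belongs to the theory of Lockhart--McOwen \cite{LM}. We include a direct proof; X. Li \cite{XLi} has given a direct index computation for harmonic maps. Moving the singular points by diffeomorphisms is also a known device \cite{Joyce,CLW26}.

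What is new, to our knowledge, is the argument of Section \ref{sec:space}. In \cite{LW25,CLW24} one has to prove that hypersurfaces in the same pseudo-neighborhood are close at all scales, and then that countably many pseudo-neighborhoods suffice. Here closeness at all scales is the \emph{definition} of the topology, and countability comes from the separability of a space of continuous paths. In this topology the nonlinear problem is a small perturbation of the linear one in operator norm, so no growth estimates are needed.

\subsection{Some conventions}\label{ss:conv}
Throughout, $M$ is a closed manifold of dimension $n+1\geq4$. We write $\scG^k$ for the space of $C^k$ metrics on $M$ and $\scG=\scG^\infty$. The latter is open in a separable Fr\'echet space, so it is a separable metrizable Baire space. The $C^j$ norms of tensors on $M$ refer to a fixed background metric. Metrics are smooth until Section \ref{sec:proof}. For finite $k$, ``smooth'' in Theorem \ref{thm:main} means, as usual, free of singular points and of class $C^{k,\alpha}$ for all $\alpha<1$.

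A \textbf{minimal hypersurface} is a nonempty smooth embedded hypersurface $\Sigma$ of locally finite area whose multiplicity one varifold $|\Sigma|$ is stationary, and for which $\Sing(\Sigma):=\overline\Sigma\setminus\Sigma$ has zero $\cH^{n-2}$ measure. All regular points of $\overline\Sigma$ are included in $\Sigma$. We call $\Sigma$ \textbf{locally stable} if every point $p$ lies in a ball $B$ such that $\Sigma$ is stable in $B\setminus\{p\}$.

A \textbf{regular cone} is the cone $\bC\subset\RR^{n+1}\setminus\{0\}$ over a smooth closed embedded minimal hypersurface of $\SSp^n$, called its link. It is \textbf{nontrivial} if $\overline{\bC}$ is not a hyperplane. A minimal hypersurface $\Sigma\subset M$ is \textbf{conical} if $\Sing(\Sigma)$ is finite and the following holds in normal coordinates at each $p\in\Sing(\Sigma)$: as $r\to0$, the dilations $r^{-1}\Sigma$ converge to a nontrivial regular cone $\bC_p$, smoothly and with multiplicity one on compact subsets of $\RR^{n+1}\setminus\{0\}$.

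The unit normal is denoted by $\nu$. If $\Sigma$ is one-sided, functions on $\Sigma$ are to be read as sections of its normal line bundle; nothing else changes.

\subsection{Sketch of proof}
\mbox{}

\medskip\noindent\textbf{Step 1.}
In dimension $8$ the min-max hypersurface is conical (Section \ref{sec:gen}). So the main task is to prove Theorem \ref{thm:meager}.

\medskip\noindent\textbf{Step 2.}
The dilations of a conical hypersurface about a singular point, with the tangent cone at $r=0$, form a continuous path of varifolds on $[0,1]$. Uniform convergence of these paths defines a separable metrizable topology on the pairs $(g,\Sigma)$ with $N$ singular points. It is therefore enough to show that some neighborhood of each pair projects to a nowhere dense set of metrics.

\medskip\noindent\textbf{Step 3.}
Each singular point lowers the index of the Jacobi operator by at least $n+2$, while its position supplies only $n+1$ free parameters. We turn this count into a Lipschitz estimate. If the projection were somewhere dense, the estimate would exhibit a Euclidean ball as a Lipschitz image of a set of smaller dimension.

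\section{Preliminaries}

\subsection{Results from geometric measure theory}
Apart from the monotonicity formula, Frankel's theorem that links are connected \cite{Frankel}, and standard elliptic theory, we use the following five classical results.

\begin{Thm}[{\cite[Theorems 3.3, 4.10]{Pitts}, \cite[Theorem 4]{SS}}]\label{thm:AP}
Every closed Riemannian $8$-manifold contains a locally stable minimal hypersurface.
\end{Thm}

\begin{Rem}\label{rem:cutoff}
The hypersurface is the regular part of the support of the min-max varifold, which is almost minimizing, hence stable, in small annuli. Multiplicities may be discarded by the usual cutoff argument: a hypersurface with zero mean curvature and area at most $Cr^n$ in balls of radius $r$ is stationary across a closed set of zero $\cH^{n-1}$ measure.
\end{Rem}

In the next two statements, $g_j\to g$ smoothly on an open set $\Omega$, and $\Sigma_j$ is a minimal hypersurface in $(\Omega,g_j)$.

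\begin{Thm}[Allard \cite{Allard}]\label{thm:Allard}
If $|\Sigma_j|\to|\Sigma|$ as varifolds, where $\Sigma$ is smooth and properly embedded in $\Omega$, then $\overline{\Sigma_j}\to\Sigma$ smoothly and with multiplicity one on compact subsets of $\Omega$. In particular, a point at which a minimal hypersurface has a multiplicity one tangent plane is regular.
\end{Thm}

\begin{Thm}[{Schoen--Simon \cite[Theorems 1, 2]{SS}}]\label{thm:SS}
Let $n=7$, and let the $\Sigma_j$ be stable with locally uniformly bounded area. Then a subsequence converges to a stationary integral varifold whose support is a smooth embedded hypersurface outside a closed set of Hausdorff dimension $0$. Away from that set, $\overline{\Sigma_j}$ converges smoothly with finite multiplicity.
\end{Thm}

\begin{Thm}[{Ilmanen \cite[Theorem A]{Ilmanen}}]\label{thm:Ilm}
If the supports of two stationary integral $n$-varifolds in a Riemannian $(n+1)$-manifold meet in a set of zero $\cH^{n-2}$ measure, then they are disjoint.
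\end{Thm}

\begin{Thm}[{L. Simon \cite[Theorem 5 and its corollary]{Simon}}]\label{thm:Simon}
If one tangent cone of a stationary integral varifold at a point is a regular cone of multiplicity one, then it is the only tangent cone there.
\end{Thm}

\subsection{The Jacobi operator}
For the rest of this section, $\Sigma\subset(M,g)$ is a conical minimal hypersurface with singular points $p_1,\dots,p_N$, where $N\geq1$, and links $S_1,\dots,S_N$. Its Jacobi operator is $L=\Delta_\Sigma+|A_\Sigma|^2+\Ric(\nu,\nu)$. Let $\rho$ be a smooth positive function on $M\setminus\Sing(\Sigma)$ which equals the distance to $p_i$ near $p_i$. For a function $w$ on $\Sigma$, put
\[
 |w|_*:=\rho^{-1}|w|+|\nabla w|+\rho|\nabla^2w|,\qquad \|w\|_*:=\sup_\Sigma|w|_*.
\]
For $\sigma\in(0,1)$, the measure $d\mu:=\rho^{2\sigma-n}d\cH^n$ on $\Sigma$ is \emph{finite}. Let $X\subset W^{2,2}_{\rm loc}(\Sigma)$ and $Y\subset L^2_{\rm loc}(\Sigma)$ be the Banach spaces defined by the norms
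\[
 \|w\|_X:=\big\||w|_*\big\|_{L^2(\mu)},\qquad \|f\|_Y:=\|\rho f\|_{L^2(\mu)}.
\]
In particular, $\|w\|_X\leq C\|w\|_*$.

\begin{Prop}\label{prop:index}
For all but finitely many $\sigma\in(0,1)$, the operator $L:X\to Y$ is Fredholm, and
\[
 \dim\coker L-\dim\ker L\geq(n+2)N.
\]
\end{Prop}

\begin{proof}
\emph{Cylindrical form.} Put $a=(n-2)/2$ and $\delta=a+1-\sigma\in(a,a+1)$. Give $\Sigma$ the metric $\hat g=\rho^{-2}g$, and write $W^j_{\pm\delta}:=\rho^{\pm\delta}W^{j,2}(\Sigma,\hat g)$. Multiplication by $\rho^a$ identifies $X$ with $W^2_\delta$, and multiplication by $\rho^{a+2}$ identifies $Y$ with $W^0_\delta$. Under these identifications $L$ becomes
\[
 P:=\rho^{a+2}L\rho^{-a}=\Delta_{\hat g}+Q,\qquad Q=\rho^2\big(|A_\Sigma|^2+\Ric(\nu,\nu)\big)-\rho^{-a}\Delta_{\hat g}\rho^a.
\]
Since $\Sigma$ is conical, its $i$-th end can be parametrized by $(s_0,\infty)\times S_i$, with $s=-\log\rho$, in such a way that $\hat g\to ds^2+g_{S_i}$ and $Q\to|A_{S_i}|^2-a^2$ with all derivatives as $s\to\infty$. Thus $P$ is asymptotic to
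\[
 \partial_s^2-B_i,\qquad B_i:=-\Delta_{S_i}-|A_{S_i}|^2+a^2.
\]
Choose $\sigma$ so that $\delta^2$ is not an eigenvalue of any $B_i$.

\smallskip
\emph{Fredholm property.} If $B_i\phi=\beta\phi$, then $e^{\pm\delta s}(\partial_s^2-B_i)e^{\mp\delta s}$ multiplies $e^{\sqrt{-1}\xi s}\phi$ by $(\sqrt{-1}\xi\mp\delta)^2-\beta$. This factor never vanishes for $\xi\in\RR$, and its modulus is at least $c(1+\xi^2+|\beta|)$. By Plancherel's theorem the operator is an isomorphism $W^{2,2}\to L^2$ on $\RR\times S_i$. Far out on each end, $P$ is a small perturbation of $\partial_s^2-B_i$. A cutoff and interior estimates therefore give a compact set $\Sigma_c\subset\Sigma$ such that
\[
 \|v\|_{W^2_{\pm\delta}}\leq C\big(\|Pv\|_{W^0_{\pm\delta}}+\|v\|_{L^2(\Sigma_c)}\big)\qquad\text{for }v\in W^2_{\pm\delta}.
\]
By Rellich's lemma, $P:W^2_{\pm\delta}\to W^0_{\pm\delta}$ has closed range and a finite-dimensional kernel $K_\pm$. Clearly $K_+\subset K_-$.

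The pairing of $L^2(\hat g)$ identifies $W^0_{-\delta}$ with the dual of $W^0_\delta$, and $P$ is formally self-adjoint for it. By interior estimates, a solution of $P\psi=0$ in $W^0_{-\delta}$ lies in $K_-$. Hence $P(W^2_\delta)$ is the annihilator of $K_-$. So $P:W^2_\delta\to W^0_\delta$ is Fredholm of index $-d$, where $d:=\dim(K_-/K_+)$.

This argument applies to every pair $(\hat g,Q)$ with the same limits on the ends. Linear interpolation between two such pairs gives a norm-continuous path of Fredholm operators, along which $d$ is constant. To estimate $d$, we may thus assume that $\hat g$ and $Q$ \emph{equal} their limits far out on each end.

\smallskip
\emph{Each $B_i$ has at least $n+2$ eigenvalues $\beta\leq a^2$.} This count goes back to Simons \cite{Simons}. The cone $\bC_{p_i}$ is nontrivial, so $A_{S_i}\not\equiv0$. Testing with a constant function shows that the first eigenvalue is less than $a^2$. For $e\in\RR^{n+1}$, the translation Jacobi field $\langle e,\nu\rangle$ of the cone is homogeneous of degree zero, so $B_i\langle e,\nu\rangle=a^2\langle e,\nu\rangle$. If it vanished identically for some $e\neq0$, then $\overline{\bC_{p_i}}$ would be invariant under translation along $e$. It would then be smooth at the origin, hence a hyperplane. So $a^2$ has multiplicity at least $n+1$.

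\smallskip
\emph{The index.} On each $S_i$, fix $n+2$ orthonormal eigenfunctions $\phi$ with eigenvalues $\beta\leq a^2$. Let $\chi_i(s)$ be a cutoff supported in the $i$-th end and equal to $1$ for large $s$. Let $Z$ be the span of all the functions $\chi_i(s)y(s)\phi$ with $y''=\beta y$. Every such $y$ is $O((1+s)e^{as})$ together with its derivatives, and $e^{\delta s}y$ is square integrable near $+\infty$ only if $y=0$. Therefore
\[
 \dim Z=2(n+2)N,\qquad Z\subset W^2_{-\delta},\qquad Z\cap W^2_\delta=0,\qquad PZ\subset C_c^\infty(\Sigma).
\]
For $z\in Z$, the functional $\psi\mapsto\int\psi\,Pz\,d\mathrm{vol}_{\hat g}$ on $K_-$ vanishes on $K_+$. Indeed, one may integrate by parts when $\psi\in W^2_\delta$ and $z\in W^2_{-\delta}$. This defines a linear map $\Lambda:Z\to(K_-/K_+)^*$, whose rank is at most $d$.

If $\Lambda z=0$, then $Pz=Pv$ for some $v\in W^2_\delta$, unique modulo $K_+$. The map $z\mapsto[z-v]$ from $\ker\Lambda$ to $K_-/K_+$ is linear, and it is injective because $Z\cap W^2_\delta=0$. So $\dim\ker\Lambda\leq d$ as well, and $2(n+2)N\leq2d$.
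\end{proof}

From now on, $\sigma$ is chosen as in the proposition.

\subsection{Mean curvature of graphs}
Since $\Sigma$ is conical, the map $(x,t)\mapsto\exp^g_x(t\nu(x))$ is an embedding of $\{|t|<c\rho(x)\}$ for some $c>0$. We use it to define graphs over $\Sigma$. When $\|u\|_*$ is small, let $H(h,u)$ denote the mean curvature of the graph of $u$ in a metric $h$, viewed as a function on $\Sigma$. The sign is chosen so that $\partial_uH(g,0)=L$. Let $D:=\partial_hH(g,0)$, a first order linear operator taking symmetric $2$-tensors on $M$ to functions on $\Sigma$. If $\nu_u$ is the $g$-unit normal of the graph, then for $f\in C^\infty(M)$,
\begin{equation}\label{eq:conf}
 H(e^{2f}g,u)=e^{-f}\big(H(g,u)-n\,\partial_{\nu_u}f\big),\qquad\text{so}\qquad D(2fg)=-n\,\partial_\nu f.
\end{equation}

\begin{Lem}\label{lem:graph}
There are $C,\eta_0>0$ with the following properties. Every symmetric $2$-tensor $\zeta$ satisfies $\|D\zeta\|_Y\leq C\|\zeta\|_{C^1}$. Moreover, if $\|u\|_*$, $\|u'\|_*$, $\|h-g\|_{C^2}$ and $\|h'-g\|_{C^2}$ are at most $\eta\leq\eta_0$, and $w=u-u'$, $\zeta=h-h'$, then
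\[
 \|H(h,u)-H(h',u')-Lw-D\zeta\|_Y\leq C\eta\big(\|w\|_X+\|\zeta\|_{C^2}\big).
\]
\end{Lem}

\begin{proof}
Since $\mu$ is finite, it suffices to prove the pointwise bounds $\rho|D\zeta|\leq C\|\zeta\|_{C^1}$ and
\begin{equation}\label{eq:pointwise}
 \rho\,|H(h,u)-H(h',u')-Lw-D\zeta|\leq C\eta\big(|w|_*+\|\zeta\|_{C^2}\big).
\end{equation}
Fix $x\in\Sigma$ and multiply lengths by $\rho(x)^{-1}$. This multiplies mean curvature by $\rho(x)$. It replaces $w$ by $w/\rho(x)$, whose $2$-jet at $x$ has size comparable to $|w|_*(x)$, and likewise for $u$ and $u'$.

Because $\Sigma$ is conical, there are Fermi coordinates $(y,t)$ around $x$, on a ball of fixed radius, in which the rescaled $g$ is uniformly positive and bounded in $C^3$, independently of $x$. For $j\leq2$, the $C^j$ norm of a rescaled $2$-tensor in these coordinates is at most $C$ times its original $C^j$ norm. The mean curvature of a graph is now
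\[
 F\big(\partial u(y),\partial^2u(y),h(y,u(y)),\partial h(y,u(y))\big)
\]
for a universal smooth function $F$. This gives the bound on $D$.

Differentiate this expression along the segment $(h_\theta,u_\theta)=(h'+\theta\zeta,u'+\theta w)$, $0\leq\theta\leq1$. The derivative is linear in the $2$-jet of $w$ at $y$ and the $1$-jet of $\zeta$ at $(y,u_\theta(y))$. Its coefficients are smooth functions of the $2$-jets of $u_\theta$ at $y$ and of $h_\theta$ at $(y,u_\theta(y))$. These jets are within $C\eta$ of the $2$-jets of $0$ at $y$ and of $g$ at $(y,0)$. Also, the $1$-jet of $\zeta$ at $(y,u_\theta(y))$ is within $C\eta\|\zeta\|_{C^2}$ of its value at $(y,0)$. Integration in $\theta$ gives \eqref{eq:pointwise}.
\end{proof}

\section{Generation of a Conical Minimal Hypersurface}\label{sec:gen}

The following fact is well known. We recall how it follows from the theorems quoted above.

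\begin{Prop}\label{prop:conical}
A locally stable minimal hypersurface $\Sigma$ in a closed Riemannian $8$-manifold is conical.
\end{Prop}

\begin{proof}
Use normal coordinates at a point $p\in\overline\Sigma$. By monotonicity, every sequence $r_j\to0$ has a subsequence along which $|r_j^{-1}\Sigma|$ converges to a nonzero stationary cone. Apply Theorem \ref{thm:SS} in $\RR^8\setminus\{0\}$. The singular set of the limit in this region is invariant under dilations and has dimension $0$, so it is empty. Thus $r_j^{-1}\overline\Sigma$ converges smoothly away from the origin to a regular cone $\bC$. The link is connected, so the multiplicity is a constant $m\geq1$.

Since every sequence of scales has such a subsequence, there is $r_0>0$ such that $\Sigma^\circ:=\overline\Sigma\cap(\BB_{r_0}\setminus\{0\})$ is smooth and transverse to the spheres centered at $0$. As $p$ was arbitrary, $\Sing(\Sigma)$ is finite.

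By transversality, $\Sigma^\circ$ is diffeomorphic to $(0,r_0)\times(\Sigma\cap\partial\BB_{r_j})$ for large $j$. The link of $\bC$ is two-sided in $\SSp^7$, so the $m$ sheets over it are ordered by height, and $\Sigma\cap\partial\BB_{r_j}$ has exactly $m$ components. Hence so does $\Sigma^\circ$. Each of these components is stationary in $\BB_{r_0}$ by Remark \ref{rem:cutoff}, and the closures of any two of them meet in $\BB_{r_0}$ exactly at $p$. Theorem \ref{thm:Ilm} forces $m=1$.

By Theorems \ref{thm:Simon} and \ref{thm:Allard}, the whole family $r^{-1}\Sigma$ converges to $\bC$ smoothly with multiplicity one, and $\bC$ is nontrivial if $p$ is singular.
\end{proof}

\section{The Space of Conical Minimal Hypersurfaces}\label{sec:space}

For $N\geq1$, let $\scM_N$ be the set of triples $z=(g_z,\Sigma_z,p_z)$, where $g_z\in\scG$, $\Sigma_z$ is a conical minimal hypersurface in $(M,g_z)$ with exactly $N$ singular points, and $p_z=(p_{z,1},\dots,p_{z,N})$ lists these points. Let $\Pi(z):=g_z$. We must show that $\Pi(\scM_N)$ is meager.

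\subsection{A separable topology}
Fix a smooth embedding $M\subset\RR^\ell$, and let $\cV$ be the space of $n$-varifolds in $\RR^\ell\setminus\{0\}$ with the weak topology. It is the space of Radon measures on a second countable locally compact space, so it is separable and metrizable. Hence so is the space $C([0,1],\cV)$ of continuous paths with the topology of uniform convergence.

For $z\in\scM_N$ and $1\leq i\leq N$, define
\[
 \Gamma_{z,i}(r):=\big|r^{-1}(\Sigma_z-p_{z,i})\big|\quad(0<r\leq1),\qquad \Gamma_{z,i}(0):=|\bC_{p_{z,i}}|,
\]
where the tangent cone is regarded as a subset of $T_{p_{z,i}}M\subset\RR^\ell$. This path is continuous on the \emph{closed} interval $[0,1]$, because $\Sigma_z$ is conical.

\begin{Def}
We give $\scM_N$ the topology induced by the injection
\[
 z\mapsto(g_z,p_z,\Gamma_{z,1},\dots,\Gamma_{z,N})\in\scG\times M^N\times C([0,1],\cV)^N.
\]
\end{Def}

As a subspace of a separable metrizable space, $\scM_N$ is metrizable and second countable. In particular, \emph{every open cover of $\scM_N$ has a countable subcover}.

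Now fix $z_0\in\scM_N$, and write $g=g_{z_0}$, $\Sigma=\Sigma_{z_0}$ and $p_i=p_{z_0,i}$. The symbols $\rho,L,X,Y,H,D$ will refer to $(g,\Sigma)$. Take disjoint normal coordinate balls centered at the $p_i$, and a cutoff $\chi$ compactly supported in them and equal to $1$ near their centers. For small $q=(q_1,\dots,q_N)\in\RR^{(n+1)N}$, define a diffeomorphism $\Phi_q$ of $M$ by
\[
 \Phi_q(x)=x+\chi(x)q_i\quad\text{in the $i$-th ball},\qquad\Phi_q=\mathrm{id}\quad\text{elsewhere}.
\]
For $z$ near $z_0$, let $q_z$ be the coordinates of the points $p_z$, and put
\[
 h_z:=\Phi_{q_z}^*g_z,\qquad\Sigma'_z:=\Phi_{q_z}^{-1}(\Sigma_z).
\]
Then $\Sigma'_z$ is minimal for $h_z$ and has the same singular points as $\Sigma$. As $z\to z_0$, we have $q_z\to0$ and $h_z\to g$ smoothly.

\begin{Lem}\label{lem:close}
For $z$ near $z_0$, the hypersurface $\Sigma'_z$ is the graph of a smooth function $u_z$ over the whole of $\Sigma$, and $\|u_z\|_*\to0$ as $z\to z_0$.
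\end{Lem}

\begin{proof}
Let $z_j\to z_0$ and write $\Sigma'_j=\Sigma'_{z_j}$. Convergence of the paths at $r=1$ gives $|\Sigma'_j|\to|\Sigma|$ in $M\setminus\Sing(\Sigma)$. By Theorem \ref{thm:Allard}, the convergence is smooth with multiplicity one on compact subsets of $M\setminus\Sing(\Sigma)$.

Next, let $r_j\to0$ be \emph{any} sequence of positive numbers. Uniform convergence of the paths, and continuity of $\Gamma_{z_0,i}$ at $0$, give $\Gamma_{z_j,i}(r_j)\to|\bC_{p_i}|$. Near $p_i$, the map $\Phi_{q_{z_j}}$ is a coordinate translation. So in the chart at $p_i$ this says that $|r_j^{-1}\Sigma'_j|\to|\bC_{p_i}|$ in $\RR^{n+1}\setminus\{0\}$. The rescaled metrics $h_{z_j}$ converge smoothly to the Euclidean metric. By Theorem \ref{thm:Allard} again, $r_j^{-1}\Sigma'_j\to\bC_{p_i}$ smoothly with multiplicity one away from the origin. The same holds for $r_j^{-1}\Sigma$.

It follows that for every $\varepsilon>0$ there are $r_0$ and $j_0$ with this property: for all $r\leq r_0$ and $j\geq j_0$, in the annulus $\{1/2<|x|<2\}$ of each chart, $r^{-1}\Sigma'_j$ is a single graph over $r^{-1}\Sigma$ with $C^2$ norm at most $\varepsilon$. Otherwise a sequence of counterexamples with $r\to0$ and $j\to\infty$ would contradict the previous paragraph. The first paragraph handles the compact region that remains. The graph functions agree on overlaps, since the normal exponential map is injective on $\{|t|<c\rho\}$. Undoing the dilations gives $\|u_{z_j}\|_*\leq C\varepsilon$ for large $j$.
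\end{proof}

\subsection{A Lipschitz estimate}

\begin{Prop}\label{prop:key}
For every $z_0\in\scM_N$ there are an open neighborhood $U$ of $z_0$, a finite-dimensional space $T$ of smooth symmetric $2$-tensors, a normed space $E$ with $\dim E<\dim T$, a bounded map $\kappa:U\to E$ and a constant $C$ such that
\begin{equation}\label{eq:key}
 \|\tau\|_{C^2}\leq C\big(|\kappa(z)-\kappa(z')|+\|g_z-g_{z'}-\tau\|_{C^2}\big)
\end{equation}
for all $z,z'\in U$ and all $\tau\in T$.
\end{Prop}

\begin{proof}
Let $K=\ker L\subset X$, and let $\pi:X\to K$ be a bounded projection. Every function in $C_c^\infty(\Sigma)$ is the normal derivative of a smooth function on $M$, so it lies in the image of $D$ by \eqref{eq:conf}. Since $C_c^\infty(\Sigma)$ is dense in $Y$ and $L$ is Fredholm, we can choose a space $T$ of smooth tensors with
\[
 \dim T=\dim\coker L,\qquad Y=L(X)\oplus D(T).
\]
Then $(w,\tau)\mapsto(Lw+D\tau,\pi w)$ is a bounded bijection from $X\times T$ to $Y\times K$. Hence
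\begin{equation}\label{eq:linear}
 \|w\|_X+\|\tau\|_{C^2}\leq C\big(\|Lw+D\tau\|_Y+\|\pi w\|_X\big).
\end{equation}
Set
\[
 E:=K\times\RR^{(n+1)N},\qquad\kappa(z):=(\pi u_z,q_z).
\]
Proposition \ref{prop:index} gives $\dim T\geq\dim K+(n+2)N=\dim E+N$.

Let $\eta>0$ be small; the constants below do not depend on it. By Lemma \ref{lem:close}, there is a neighborhood $U$ of $z_0$ on which $|q_z|$, $\|u_z\|_*$, $\|h_z-g\|_{C^2}$ and $\|g_z-g\|_{C^3}$ are at most $\eta$. On $U$ the functions $u_z$ are bounded in $X$, so $\kappa$ is bounded.

Given $z,z'\in U$ and $\tau\in T$, write $q=q_z$, $q'=q_{z'}$ and
\[
 w=u_z-u_{z'},\qquad\zeta=h_z-h_{z'},\qquad e=g_z-g_{z'}-\tau.
\]
Both graphs are minimal, that is, $H(h_z,u_z)=H(h_{z'},u_{z'})=0$. So Lemma \ref{lem:graph} yields
\begin{equation}\label{eq:nonlinear}
 \|Lw+D\zeta\|_Y\leq C\eta\big(\|w\|_X+\|\zeta\|_{C^2}\big).
\end{equation}
On the other hand,
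\[
 \zeta-\tau=\Phi_q^*e+(\Phi_q^*\tau-\tau)+(\Phi_q^*-\Phi_{q'}^*)g_{z'}.
\]
Since $g_{z'}$ is bounded in $C^3$, and the $C^2$ and $C^3$ norms are equivalent on $T$, we get
\begin{equation}\label{eq:move}
 \|\zeta-\tau\|_{C^2}\leq C\big(\|e\|_{C^2}+\eta\|\tau\|_{C^2}+|q-q'|\big).
\end{equation}
Combining \eqref{eq:nonlinear} and \eqref{eq:move} with the bound on $D$ gives
\[
 \|Lw+D\tau\|_Y\leq C\eta\big(\|w\|_X+\|\tau\|_{C^2}\big)+C\big(\|e\|_{C^2}+|q-q'|\big).
\]
Insert this in \eqref{eq:linear}. For small $\eta$ the first term is absorbed by the left side, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meager}]
Let $U,T,E,\kappa$ be as in Proposition \ref{prop:key}. We claim that $\Pi(U)$ is nowhere dense in $\scG$.

If not, there are a metric $g_1$ and an open ball $B\subset T$ such that $g_1+\tau\in\overline{\Pi(U)}$ for every $\tau\in B$. For each $\tau\in B$, choose $z_j(\tau)\in U$ whose metrics converge to $g_1+\tau$. Since $\kappa$ is bounded, we may pass to a subsequence so that $\kappa(z_j(\tau))$ converges to a point $\Psi(\tau)\in E$. Apply \eqref{eq:key} to $z_j(\tau)$, $z_j(\tau')$ and $\tau-\tau'$, and let $j\to\infty$:
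\[
 \|\tau-\tau'\|_{C^2}\leq C\,|\Psi(\tau)-\Psi(\tau')|\qquad\text{for all }\tau,\tau'\in B.
\]
Thus $\Psi$ is injective, and its inverse is a Lipschitz map from a subset of $E$ onto $B$. This is impossible, because Lipschitz maps do not increase Hausdorff dimension and $\dim E<\dim T$. The claim follows.

Countably many such sets $U$ cover $\scM_N$. Hence $\bigcup_{N\geq1}\Pi(\scM_N)$ is meager.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n=7$. By Theorem \ref{thm:meager} and Baire's theorem, there is a dense set of metrics $g\in\scG$ for which no conical minimal hypersurface has a singular point. Fix such a $g$. Theorem \ref{thm:AP} and Proposition \ref{prop:conical} provide a conical minimal hypersurface $\Sigma\subset(M,g)$. It is therefore closed, embedded and smooth. We define $H(h,u)$ for graphs over $\Sigma$ as before, now with $\rho\equiv1$.

We make $\Sigma$ nondegenerate by the conformal change used in \cite{IMN}. Let $f\in C^\infty(M)$ equal $\operatorname{dist}_g(\cdot,\Sigma)^2$ near $\Sigma$, and put $g_t=e^{2tf}g$. By \eqref{eq:conf}, $\Sigma$ is minimal for $g_t$, with Jacobi operator $L-2nt$. The spectrum of $L$ is discrete, so this operator is invertible for all small $t>0$. Consequently, the set $\mathscr D$ of smooth metrics which admit a nondegenerate closed embedded smooth minimal hypersurface is dense in $\scG$, and hence in $\scG^k$.

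Finally, let $g\in\mathscr D$, and let $\Sigma$ be such a hypersurface. As in \cite{White}, the map $(h,u)\mapsto H(h,u)$ is $C^1$ from a neighborhood of $(g,0)$ in $\scG^4\times C^{2,\alpha}(\Sigma)$ to $C^{0,\alpha}(\Sigma)$, and its derivative in $u$ at $(g,0)$ is invertible. By the implicit function theorem, every metric in a $C^4$ neighborhood of $g$ admits a minimal graph over $\Sigma$. This graph is closed and embedded. It is nondegenerate by continuity, and smooth by elliptic regularity. The union of these neighborhoods over $g\in\mathscr D$, intersected with $\scG^k$, is the required open dense set. \qed

\begin{Rem}
Theorem \ref{thm:meager} and Proposition \ref{prop:conical} also show that, for a $C^\infty$-generic metric on a closed $8$-manifold, \emph{every} locally stable minimal hypersurface is smooth. This recovers the $C^\infty$ case of the regularity statement in \cite{LW25}.
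\end{Rem}

\end{document}
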